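\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\Sym}{Sym}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}

\title{Height inequalities and Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim, Thakur and Voloch bounded the height of an algebraic point on a curve
over a function field by a multiple of its discriminant, the multiplier
depending on the rank of the Kodaira-Spencer map. From this they obtained
bounds for diophantine approximation exponents in finite characteristic.
We give a short proof of their inequality, which also proves the theorem
of Kim on which theirs rests. The auxiliary differential equations are
taken in a Frobenius pull-back of the cotangent bundle. This has rank two,
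and one Riemann-Roch count on the generic fiber shows that the equations
have only finitely many common solutions. We then derive the exponent
bounds.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Approximation exponents}

0.0 Fix a finite field $F$ of characteristic $p$, and an element
$\beta\in F((t^{-1}))$ which is algebraic of degree $n\ge2$ over $F(t)$.
Extend the absolute value with $\log|t|=1$ to an algebraic closure of
$F((t^{-1}))$. For $\alpha$ algebraic over $F(t)$, let $H(\alpha)$ be the
degree in $t$ of its primitive minimal polynomial in $F[t][x]$. Put
$$E_r(\beta):=\limsup_{H(\alpha)\to\infty}
\frac{-\log|\alpha-\beta|}{H(\alpha)},$$
where $\alpha$ has degree at most $r$ over $F(t)$. Thus
$E(\beta):=E_1(\beta)$ is the usual exponent of rational approximation.

\medskip
0.1 Mahler [M] showed that the Liouville bound $E(\beta)\le n$ can be
attained. Osgood [O] lowered it to about $n/2$ when $\beta$ satisfies no
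Riccati equation, and Lasjaunias and de Mathan [LdM] weakened his
hypothesis. Kim, Thakur and Voloch [KTV] attached curves over $F(t)$ to
$\beta$, and bounded $E_r(\beta)$ by means of their Kodaira-Spencer maps.
All their unconditional bounds come from one hierarchy of height
inequalities [KTV, 2.2], obtained by refining the proof of a theorem of Kim
[K].

We state this hierarchy in Section 1 and prove it in Section 2, using no
result of [K] or [KTV]. Section 3 has two supplements, and Sections 4 and 5
recover the bounds for the exponents.

\section{Heights and the Kodaira-Spencer map}

1.0 Let $\pi:X\to S$ be a morphism from a smooth projective surface onto a
smooth projective curve, over a perfect field $k$. Put $L=k(S)$ and
$K=k(X)$. We suppose that the generic fiber $C/L$ is smooth and
geometrically connected, of genus $g\ge2$. Write $\om$ for the relative
dualising sheaf and $\om_C$ for its restriction to $C$. The bundle
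$V:=\Om_X|_C$ has rank $2$ and degree $2g-2$, as we see from
$$0\to\cO_C\otimes_L\Om_{L/k}\to V\to\om_C\to0.$$
The Kodaira-Spencer map $KS$ is the coboundary
$H^0(\om_C)\to H^1(\cO_C)\otimes_L\Om_{L/k}$. Its kernel consists of the
differentials which lift to sections of $V$.

A \emph{point} is a closed point of $C$, of any degree, separable or not. We
identify it with the normalization $P:T\to X$ of its closure. For a line
bundle $A$ on $X$, set
$$h_A(P):=\frac{\deg P^*A}{[T:S]},\qquad h(P):=h_\om(P),\qquad
d(P):=\frac{\deg\Om_T}{[T:S]}.$$
Extending the constants changes neither these numbers nor the rank of $KS$,
so we take $k$ algebraically closed. Then $\deg\Om_T=2g(T)-2$ and
$d(P)\ge-2$. Since $P$ is birational onto its image, the map
$P^*\Om_X\to\Om_T$ is non-zero.

Implied constants are independent of $P$. In an inequality with an $O(1)$
term we may therefore ignore finitely many points, and we may increase the
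coefficient of $d(P)$.

\begin{thm}[{[K], [KTV]}]
Suppose that $\dim_L\ker KS\le i$, where $0\le i<g$. Then for every
$\epsilon>0$,
\begin{equation}\label{main}
h(P)\le\Bigl(\max\Bigl(\frac{2g-2}{g-i},\,2\Bigr)+\epsilon\Bigr)d(P)+O(1).
\end{equation}
If $i\ge2$, then also
\begin{equation}\label{root}
h(P)\le\frac{2g-2}{g-i}\,d(P)+O\bigl(1+|h(P)|^{1/2}\bigr).
\end{equation}
\end{thm}

Inequality \eqref{main} is the hierarchy of [KTV, 2.2]. The cases $i=0$ and
$i=g-1$ of the theorem give Kim's result, as quoted in [KTV, Theorem 2].

\medskip
1.1 The earlier proofs follow Vojta [V], who obtained the multiplier
$2+\epsilon$ in characteristic zero. A twisted symmetric differential of
high degree bounds the height of every point along which it does not
vanish. The remaining, degenerate, points lift to a divisor in
$\mathbb P(\Om_X)$, whose components may be multivalued or inseparable over
$X$. One reduces to points tangent to finitely many foliations, bounds
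a different height for these, and compares the two heights. The proof in
[KTV] takes the foliations from [K] and improves the comparison. Our
account of [K] follows [KTV, 2.2] and the work of Kebekus, Pereira and
Smeets [KPS], who extend the method to orbifolds.

We keep Vojta's way of bounding a height by a differential, but use only
differentials of the shape $a(dx)^q+b(dy)^q$, with $q$ a power of the
characteristic. These lie in a bundle of rank two, and each determines just
one direction. It turns out that only finitely many points are degenerate
for all of them. So the proof of \eqref{main} needs no projective bundle, no
multivalued foliation, and no second height estimate or comparison of
heights.

\medskip
1.2 The ingredients have precedents. Lemma 1 below is the degree estimate of
[KTV, 2.2], with its proof shortened. The use of Frobenius pull-backs in
place of symmetric powers goes back to Hartshorne's $p$-ampleness [H], and
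Frobenius pull-backs of cotangent bundles are applied to rational points in
[GR]. Lemma 2 rests on the familiar device of differentiating a $p$-th
power, which is Cartier descent in its most elementary form. What we add is
the choice of auxiliary bundle, together with the count in 2.3.

\section{Differential equations and Frobenius}

2.0 Put $\delta:=\min(g-1,\,g-i)$, so that the multiplier in \eqref{main} is
$(2g-2)/\delta+\epsilon$. The hypothesis on $KS$ enters only through the
following lemma.

\begin{lem}
Every invertible quotient $G=V/N$ has degree at least $g-i$.
\end{lem}

\begin{proof}
If $N\to\om_C$ is zero, then $G=\om_C$, of degree $2g-2\ge g$. Otherwise $N$
maps isomorphically onto $\om_C(-D)$, where $D$ is effective and
$\deg D=2g-2-\deg N=\deg G$. The sections of $\om_C(-D)$ lift to $V$, so they
lie in $\ker KS$. They form a subspace of codimension at most $\deg D$ in
$H^0(\om_C)$. Hence $i\ge g-\deg G$.
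\end{proof}

2.1 For the rest of this section $k$ has characteristic $p>0$, and $q$ is a
power of $p$. For a vector bundle $U$, let $U^{(q)}$ be its pull-back by the
absolute $q$-th power Frobenius. It is obtained by raising the entries of
the transition matrices to the $q$-th power. This operation preserves exact
sequences of bundles and commutes with pull-back. On line bundles it is the
$q$-th tensor power. In particular each point $P$ gives a map
$P^*\Om_X^{(q)}\to\Om_T^{q}$.

Call a rational section $\sigma$ of $\Om_X^{(q)}$ a \emph{$q$-differential}.
If $dx,dy$ is a basis of $\Om_{K/k}$, then
$$\sigma=a(dx)^q+b(dy)^q,\qquad a,b\in K.$$
A form $\theta=a\,dx+b\,dy$ gives the $q$-differential
$\theta^q=a^q(dx)^q+b^q(dy)^q$. We say that $P$ \emph{solves} $\sigma$ if
$\sigma$ is regular at the generic point of $P(T)$ and its image in
$\Om_T^q$ is zero. Observe that

\begin{itemize}
\item[$(*)$] two $q$-differentials with infinitely many common solutions are
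linearly dependent over $K$.
\end{itemize}

\noindent
Indeed, two independent ones form a basis of $\Om_X^{(q)}$ outside a divisor.
A common solution must lie in that divisor, because $P^*\Om_X\to\Om_T$ is
non-zero.

\begin{lem}
A non-zero $q$-differential $\sigma$ with infinitely many solutions is a
$K$-multiple of $\theta^q$ for some $\theta\in\Om_{K/k}$.
\end{lem}

\begin{proof}
Multiplying $\sigma$ by an element of $K^*$ affects only finitely many
solutions. So, interchanging $x$ and $y$ if necessary, we may assume that
$\sigma=(dy)^q-\phi\,(dx)^q$. If $\phi$ is a $q$-th power in $K$, take
$\theta=dy-\phi^{1/q}dx$.

Otherwise $\phi=\psi^s$, where $s<q$ is a power of $p$ (possibly $1$) and
$\psi\notin K^p$. As $k$ is perfect, $d\psi\ne0$. For all but finitely many
solutions $P$, the functions $x,y,\psi$ are regular and $dx,dy$ is a basis
of $\Om_X$ at the generic point of $P(T)$. Then $dx\neq0$ on $T$, since
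otherwise the equation would give $dy=0$ on $T$ as well. Thus
$$\psi|_T=(dy/dx)^{q/s}$$
is a $p$-th power in $k(T)$, and $P$ solves $(d\psi)^q$. By $(*)$, we can
take $\theta=d\psi$.
\end{proof}

2.2 We now choose the auxiliary bundle. Take $q$ so large that
$$m:=\Bigl\lfloor\frac{q\delta-2g}{2g-2}\Bigr\rfloor$$
is positive, and put $W:=\Om_X^{(q)}\otimes\om^{-m}$ and $W_C:=W|_C$. By the
choice of $m$,
\begin{equation}\label{room}
q\delta-m(2g-2)\ge2g.
\end{equation}
Since $\delta\le g-1$, Riemann-Roch gives
$$\chi(W_C)=(q-2m)(2g-2)+2-2g\ge2g+2>0.$$
So $H^0(W_C)\ne0$. Let $\{\sigma_j\}$ be a basis of this space over $L$.
Having fixed a non-zero rational section of $\om$, we regard the $\sigma_j$
as $q$-differentials.

\medskip
2.3 {\bf Claim:} The $\sigma_j$ have only finitely many common solutions.

\begin{proof}
Suppose not. By $(*)$ and Lemma 2, they are all $K$-multiples of a single
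$\theta^q$. Let $N\subset V$ be the line subbundle generically spanned by
$\theta$, and let $G=V/N$. In the exact sequence
$$0\to M:=N^q\otimes\om_C^{-m}\to W_C\to G^q\otimes\om_C^{-m}\to0,$$
every section of $W_C$ then comes from $M$. In particular $M$ has a non-zero
section, and
$$\chi(W_C)\le h^0(W_C)=h^0(M)\le\deg M+1.$$
But $G^q\otimes\om_C^{-m}$ has degree at least $2g$, by Lemma 1 and
\eqref{room}. Hence
$$\chi(W_C)\ge\deg M+2g+(2-2g)=\deg M+2,$$
a contradiction.
\end{proof}

2.4 {\bf Proof of \eqref{main}:} The poles of the $\sigma_j$, as rational
sections of $W$, lie in fibers of $\pi$. So there is a divisor $B$ on $S$ such
that they all extend to global sections of $W\otimes\pi^*\cO(B)$. By the
Claim, for all but finitely many $P$, some $\sigma_j$ maps to a non-zero
section of
$$\Om_T^q\otimes P^*\bigl(\om^{-m}\otimes\pi^*\cO(B)\bigr).$$
This line bundle therefore has non-negative degree. Dividing by $[T:S]$, we get
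$$m\,h(P)\le q\,d(P)+\deg B.$$
As $q$ grows, $q/m$ tends to $(2g-2)/\delta$. Fixing $q$ with
$q/m\le(2g-2)/\delta+\epsilon$ finishes the proof. \qed

\section{Characteristic zero and the error term}

3.0 Section 2 proves the hierarchy in finite characteristic, which is the
case needed for approximation. For completeness we prove the rest of Theorem 1.
In 2.2--2.4, and in 3.1 below, all that is used about $\delta$ is that
$0<\delta\le g-1$ and that every invertible quotient of $V$ has degree at
least $\delta$.

\medskip
3.1 Suppose that $k$ has characteristic zero. Let $q$ be any large integer,
define $m$ as before, and take $W:=\Sym^q\Om_X\otimes\om^{-m}$. If $W_C$ is
generated by its sections, then 2.4 applies to every point. So it suffices
to check this, which we may do over $\overline L$.

If $V$ is semistable, then so is $W_C$, since symmetric powers of a
semistable bundle on a curve are semistable in characteristic zero
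[L, \S6.4]. Its slope is $q(g-1)-m(2g-2)\ge2g$. If $V$ is not semistable, its
destabilizing line subbundle $N$ is unique, hence defined over $L$, and
$G=V/N$ satisfies $\deg N>\deg G\ge\delta$. Then $W_C$ has a filtration with
quotients $N^a\otimes G^{q-a}\otimes\om_C^{-m}$, each of degree at least $2g$.
In both cases Serre duality gives $H^1(W_C(-z))=0$ for every
$z\in C(\overline L)$, as required.

\medskip
3.2 {\bf Proof of \eqref{root}:} Here we use N\'eron's estimate for heights
attached to algebraically trivial classes [BG, \S9.3]. On a curve it says
that, for any line bundle $A$ on $X$,
\begin{equation}\label{neron}
h_A(P)=\frac{\deg A|_C}{2g-2}\,h(P)+O\bigl(1+|h(P)|^{1/2}\bigr).
\end{equation}

Let $i\ge2$. If all invertible quotients of $V$ have degree greater than
$g-i$, we may take $\delta=g-i+1$, by 3.0. This gives an inequality stronger
than \eqref{root}.

Otherwise some $G=V/N$ has degree $g-i$, and $\deg N=g-2+i>g-i$. Extend $N$
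and $G$ to line bundles $\cN$ and $\cG$ on $X$. After twisting them by
divisors from $S$, we have maps $\cN\to\Om_X$ and $\cG\to\Om_X/\cN$ which
extend the given inclusion and isomorphism on $C$. For any $P$, either
$P^*\cN\to\Om_T$ is non-zero, or $P^*\Om_X\to\Om_T$ factors through
$P^*(\Om_X/\cN)$ and gives a non-zero map $P^*\cG\to\Om_T$. Thus
$$\min\bigl(h_\cN(P),\,h_\cG(P)\bigr)\le d(P).$$
Both bundles have degree at least $g-i$ on $C$. So \eqref{neron} gives
\eqref{root} when $h(P)\ge0$, and for $h(P)<0$ it follows from $d(P)\ge-2$.
\qed

\section{Bounds for rational approximation}

4.0 We return to 0.0, and follow the constructions of [KTV, \S\S3--4]. Let
$f\in F[t][x]$ be the minimal polynomial of $\beta$. It is separable, since
$F((t^{-1}))$ is separable over $F(t)$. Take $k=\overline F$ and
$S=\mathbb P^1$. For each curve $C$ below, $X$ is a smooth projective model;
its choice changes $h$ only by $O(1)$. If $KS$ has rank $\rho\ge1$, we put
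$\delta=\min(g-1,\rho)$ and write \eqref{main} as
\begin{equation}\label{use}
(\delta-\epsilon)\,\frac{h(P)}{2g-2}\le d(P)+O(1)\qquad(0<\epsilon<\delta).
\end{equation}

We also need the Hurwitz formula. Suppose that $T\to T_0$ is obtained by
adjoining an $\ell$-th root of a non-zero function with $\nu$ distinct zeros
and poles, where $p\nmid\ell$. Then
\begin{equation}\label{hurwitz}
\frac{2g(T)-2}{[T:T_0]}\le2g(T_0)-2+\Bigl(1-\frac1\ell\Bigr)\nu.
\end{equation}

In bounding the exponents we need only consider $\alpha$ with
$f(\alpha)\ne0$, $H:=H(\alpha)>0$ and $u:=-\log|\alpha-\beta|>0$. For these,
$\log|f(\alpha)|\le-u+O(1)$.

\begin{thm}
Suppose that $n\ge4$, that $p\nmid n$, and that $KS\ne0$ for the Thue curve
$y^nf(x/y)=z^n$. Then
$$E(\beta)\le n-\frac{\delta}{n-1}.$$
\end{thm}

\begin{proof}
This is a smooth plane curve, with $\om_C=\cO(n-3)$ and $2g-2=n(n-3)$. Write
$\alpha=a/b$ in lowest terms. The polynomial $c=b^nf(a/b)\in F[t]$ has degree
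at most $nH-u+O(1)$. The point $P=(a:b:c^{1/n})$ has projective height
$H+O(1)$, so $h(P)/(2g-2)=H/n+O(1)$. It is defined over $k(t,c^{1/n})$ and
generates this field, so \eqref{hurwitz} gives
$d(P)\le(1-1/n)(nH-u)+O(1)$. Now \eqref{use} reads
$$(\delta-\epsilon)H\le(n-1)(nH-u)+O(1).$$
Divide by $H$, and let $H\to\infty$ and then $\epsilon\to0$.
\end{proof}

4.1 For maximal rank, $\delta=n(n-3)/2$ and we get
$E(\beta)\le n/2+n/(n-1)$, the bound of [KTV, 3.1].

\section{Approximants of bounded degree}

5.0 Let $\ell\ge2$ be prime to $pn$, and let $C$ be the smooth projective
curve with affine equation $y^\ell=f(x)$. Its genus is
$g=(n-1)(\ell-1)/2$.

\begin{thm}
Suppose that $g\ge2$ and that $KS\ne0$ for $C$. Then for every $r\ge1$,
$$E_r(\beta)\le n+1-\frac{\delta-2\ell(r-1)}{\ell-1}.$$
\end{thm}

\begin{proof}
Let $T_0$ be the curve with function field $k(t,\alpha)$. On it, $t$ has
degree $r_0\le r$ and $\alpha$ has degree $H_0\le H$. It is birational to a
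curve of bidegree $(r_0,H_0)$ in $\mathbb P^1\times\mathbb P^1$. Hence
$g(T_0)\le(r_0-1)(H_0-1)$, and so $2g(T_0)-2\le2(r-1)H_0$.

The function $f(\alpha)$ has at most $H_0+O(1)$ distinct poles, and its degree
is at most $nH_0+O(1)$. At the point of $T_0$ given by the absolute value it
has order at least $u-O(1)$. So it has at most $nH_0-u+O(1)$ distinct zeros.
For $P=(\alpha,f(\alpha)^{1/\ell})$, inequality \eqref{hurwitz} gives
$$r_0\,d(P)\le2(r-1)H_0+\Bigl(1-\frac1\ell\Bigr)\bigl((n+1)H_0-u\bigr)+O(1).$$

The curve $C$ has a single point $\infty$ above $x=\infty$. The polar divisor
of $x$ is $\ell\cdot\infty$, and the divisor of $dx/y^{\ell-1}$ is
$(2g-2)\cdot\infty$. Thus $\om_C^\ell\cong x^*\cO(2g-2)$, and
$r_0h(P)/(2g-2)=H_0/\ell+O(1)$. Substituting in \eqref{use}, we obtain
$$u\le\Bigl(n+1-\frac{\delta-\epsilon-2\ell(r-1)}{\ell-1}\Bigr)H_0+O(1).$$
The coefficient is positive, because $\delta<g$. So we may replace $H_0$ by
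$H$, and the theorem follows.
\end{proof}

5.1 For maximal rank, $\delta=g-1$ and the bound is
$$E_r(\beta)\le\frac{n+3}2+\frac{1+2\ell(r-1)}{\ell-1}.$$
With $r=1$ this is [KTV, 3.2]. If the rank is maximal for infinitely many
$\ell$, we get $E_r(\beta)\le(n+4r-1)/2$, which implies the bound
$(n+4r+3)/2$ of [KTV, 4.0]. The small gain comes only from keeping the factor
$r-1$ in the estimate for $g(T_0)$.

\section{Remarks}

6.0 For $r=1$, the bounds above already follow from Osgood's theorem, as is
pointed out in [KTV, 6.0]. It is for $r>1$ that Theorem 1 gives something
further.

\medskip
6.1 Over complex function fields, the multiplier $1+\epsilon$ conjectured by
Vojta is a theorem of McQuillan and Yamanoi; see [G], and [LZZ] for a recent
analytic proof. It is suggested in [KTV] that it persists in finite
characteristic when $KS$ has maximal rank. One could then replace $\delta$ by
$2g-2$ in \eqref{use}, and the proofs of Theorems 2 and 3 would give
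$$E(\beta)\le\frac{2n}{n-1},\qquad
E_r(\beta)\le2+\frac{2+2\ell(r-1)}{\ell-1}.$$
These imply the conditional bounds of [KTV]. Our argument does not reach that
multiplier, since the inequality $\chi(W_C)>0$ requires $q>2m$.

\begin{thebibliography}{LdM}

\bibitem[BG]{BG} E. Bombieri and W. Gubler, \emph{Heights in Diophantine
Geometry}, Cambridge University Press, 2006.

\bibitem[G]{G} C. Gasbarri, The strong $abc$ conjecture over function fields
(after McQuillan and Yamanoi), S\'eminaire Bourbaki, Exp.~989,
\emph{Ast\'erisque} 326 (2009), 219--256.

\bibitem[GR]{GR} H. Gillet and D. R\"ossler, Rational points of varieties
with ample cotangent bundle over function fields of positive characteristic,
arXiv:1312.6008.

\bibitem[H]{H} R. Hartshorne, Ample vector bundles, \emph{Publ. Math. IHES}
29 (1966), 63--94.

\bibitem[KPS]{KPS} S. Kebekus, J. V. Pereira and A. Smeets, Failure of the
Brauer-Manin principle for a simply connected fourfold over a global function
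field, via orbifold Mordell, arXiv:1905.02795.

\bibitem[K]{K} M. Kim, Geometric height inequalities and the Kodaira-Spencer
map, \emph{Compositio Math.} 105 (1997), 43--54; erratum, ibid. 121 (2000).

\bibitem[KTV]{KTV} M. Kim, D. S. Thakur and J. F. Voloch, Diophantine
approximation and deformation, \emph{Bull. Soc. Math. France} 128 (2000),
585--598. Paragraph numbers refer to arXiv:math/9906218.

\bibitem[LdM]{LdM} A. Lasjaunias and B. de Mathan, Thue's theorem in positive
characteristic, \emph{J. Reine Angew. Math.} 473 (1996), 195--206.

\bibitem[L]{L} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry II},
Springer, 2004.

\bibitem[LZZ]{LZZ} K. Liu, L. Zhang and S. Zhang, A curvature proof of
Vojta's geometric height inequality, arXiv:2612.33126.

\bibitem[M]{M} K. Mahler, On a theorem of Liouville in fields of positive
characteristic, \emph{Canad. J. Math.} 1 (1949), 397--400.

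\bibitem[O]{O} C. F. Osgood, Effective bounds on the ``Diophantine
approximation'' of algebraic functions over fields of arbitrary
characteristic and applications to differential equations,
\emph{Indag. Math.} 37 (1975), 105--119.

\bibitem[V]{V} P. Vojta, On algebraic points on curves, \emph{Compositio
Math.} 78 (1991), 29--36.

\end{thebibliography}

\end{document}
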